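\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\hthree}{{\mathbb H}^3}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bilip}{\operatorname{bilip}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\nopagebreak[4]}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp geometric inflexibility and 3-manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a quasiconformal deformation of any hyperbolic 3-manifold with
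finitely generated fundamental group is realized by a diffeomorphism whose
distortion, at a thick point of depth $\rho$ in the convex core, is at most
$Ce^{-\rho}$. The exponent is optimal, and cusps of all kinds are allowed.
We also prove exponential decay when depth is measured in the complement of
the cusps, where it can be exponentially larger. This second estimate holds
throughout the cusps, and with any exponent less than one if the cusp
neighborhoods are small enough.
\end{abstract}

\section{Introduction}

By Sullivan's rigidity theorem, a hyperbolic 3-manifold with finitely
generated fundamental group that equals its own convex core has no
quasiconformal deformations. Geometric inflexibility is the quantitative
form of this statement: little of a deformation can be seen from a point far
inside the core.

McMullen proved that the distortion decays exponentially with depth when the
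injectivity radius of the core is bounded above and below
\cite[Thm.~2.11]{Mc}. Brock and Bromberg replaced these bounds by a bound on
the area of the boundary of the core \cite[Thm.~5.6]{BB1}. For a
$K$-quasiconformal deformation of a manifold without rank one cusps, they
bound the distortion at a thick point of depth $\rho$ by $C_1e^{-C_2\rho}$.
Their infinitesimal estimate has exponent $1$, but depth changes during the
deformation, and after integrating their proof gives $C_2=K^{-3/2}$. In this
paper we find the optimal exponent and remove the hypothesis on cusps.

All our hyperbolic 3-manifolds $M=\hthree/\Gamma$ are complete and oriented,
with $\Gamma$ finitely generated and non-elementary. Let $C(M)$ be the convex
core, let
$$\rho(p)=d(p,M\setminus C(M))$$
be the {\em depth} of $p$, and let $\tau(p)$ be the distance from $p$ to the
thick part of $M$. For a diffeomorphism $\Phi$ we write
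$\bilip(\Phi,p)=\max\{\|d\Phi_p\|,\|d\Phi_p^{-1}\|\}$.

\begin{theorem}{\sc (Sharp Inflexibility)}\label{main}
Let $\Psi\colon M_0\to M_1$ be a $K$-quasiconformal deformation, and suppose
$\area\partial C(M_0)\le A$. Then $\Psi$ is homotopic to a
$K^{3/2}$-bi-Lipschitz diffeomorphism $\Phi$ with
$$\log\bilip(\Phi,p)\le Ce^{\tau(p)-\rho(p)}$$
for every $p\in M_0$, where $C$ depends only on $K$ and $A$.
\end{theorem}

On the $\epsilon$-thick part $\tau$ is bounded in terms of $\epsilon$, so the
distortion there is $O(e^{-\rho})$. In a remark after
\cite[Thm.~5.8]{BB1}, Brock and Bromberg treat rank one cusps that lie in the
core or meet it in finite volume, and state the expectation that no
restriction is needed. Theorem~\ref{main} confirms this for the bi-Lipschitz
estimate. Its exponent cannot be raised, even when $K$, the topology of the
boundary and the thickness are all fixed.

\begin{theorem}{\sc (Optimal Exponent)}\label{optimal}
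There is an $\epsilon_0>0$ with the following property. Given $K>1$,
$\kappa>1$ and $C>0$, there is a $K$-quasiconformal deformation
$\Psi\colon M_0\to M_1$, where $M_0$ is geometrically finite without rank one
cusps and $\partial C(M_0)$ is a closed surface of genus two, such that every
diffeomorphism $\Phi$ homotopic to $\Psi$ satisfies
$$\log\bilip(\Phi,p)>Ce^{-\kappa\rho(p)}$$
at some point $p$ of injectivity radius at least $\epsilon_0$.
\end{theorem}

\head{Pared manifolds.} When there are cusps, $\rho$ is often too small to be
useful. Two points at distance $W$ along a horosphere are only about
$2\log W$ apart, so decay that is exponential in $\rho$ may be only polynomial
in the width of the core. Brock and Bromberg point out, after
\cite[Thm.~7.16]{BB1}, that their results on surface groups would extend to
punctured surfaces given an inflexibility theorem with distance measured
outside the cusps. Masai and Matsuda \cite{MaMa} have recently noted the lack
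of a suitable cusped theorem, and the difficulty of controlling the geometry
inside the cusps, as an obstacle to extending the volume estimates of
\cite{BB3}.

Let $P_\ve$ be the union of the open horoball neighborhoods of the cusps whose
boundaries have Euclidean systole $\ve$. Let $\pi\colon M\to M\setminus P_\ve$
be the retraction along the geodesics that run straight out the cusps. The
{\em pared depth} $\rho_\ve(p)$ is the infimum of the lengths of paths in
$M\setminus P_\ve$ from $\pi(p)$ to $M\setminus C(M)$. Put $\bar\tau=\tau$ in
the Margulis tubes, and $\bar\tau=0$ in the thick part and in the cusps.

\begin{theorem}{\sc (Pared Inflexibility)}\label{pared}
For each $\lambda\in(0,1)$ there is an $\ve>0$, depending only on $\lambda$,
such that every $\Psi$ as in Theorem~\ref{main} is homotopic to a
diffeomorphism $\Phi$ with
$$\log\bilip(\Phi,p)\le C\min\{1,\,e^{\bar\tau(p)-\lambda\rho_\ve(p)}\}$$
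for every $p\in M_0$, where $C$ depends only on $\lambda$, $K$ and $A$.
\end{theorem}

For $\ve<\ve'$ we have $\rho_{\ve'}\le(\ve'/\ve)\rho_\ve$. Hence any fixed size
of cusp neighborhood gives exponential decay at a rate independent of the
manifold and of $K$. Since $\rho_\ve\ge\rho$ outside $P_\ve$,
Theorem~\ref{optimal} excludes $\lambda>1$. We do not know whether
$\lambda=1$ is allowed, and the maps we construct in Theorems~\ref{main}
and~\ref{pared} are different. Margulis tubes cannot be discarded in the way
that cusps can; see the last remark of the paper.

\head{Earlier methods.} We follow \cite{Mc} and \cite{BB1} in integrating
Reimann's harmonic strain fields, and the decay in Theorem~\ref{decay} is that
of \cite[Thm.~3.6]{BB1}, extended to all convex cores. Later versions of
inflexibility treat cone-manifolds \cite{BB2} and derivatives of the strain
\cite{BKM}. Our weighted estimates use the methods of Agmon \cite{Ag} and
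H\"ormander \cite{Ho}, and the separation of Fourier modes in a cusp is
familiar from $L^2$-cohomology, as in \cite{MP}. The examples are assembled
from doubled truncated tetrahedra, as in \cite{CFMP}.

\head{Plan of the paper.} Sections~\ref{s:def} and~\ref{s:inf} give the
infinitesimal estimate. In Section~\ref{s:inflex} we show that a deformation
changes depth by a bounded additive amount, which proves Theorem~\ref{main}.
The reason is a cancellation along geodesics that cross the thin part.
Sections~\ref{s:cusps} and~\ref{s:pared} replace the harmonic strain field by
one adapted to the cusps and prove Theorem~\ref{pared}.
Section~\ref{s:chains} contains the examples.

\section{Deformations}\label{s:def}

Fix $\mu\le1/10$ such that $2\mu$ is a Margulis constant. The {\em thin part}
consists of the points on essential loops of length less than $\mu$. By
Sullivan's theorem \cite{Su} we may assume $C(M)\ne M$. The area of
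$\partial C(M)$ is $2\pi$ times the absolute Euler characteristic of the
conformal boundary, so it is finite and unchanged by quasiconformal
deformation. We let $A\ge1$ be a bound for it. The letters $C$ and $c$ denote
positive constants that may change from line to line.

Let $E$ be the flat bundle of germs of Killing fields. As in
\cite[\S2]{HK}, we identify $E$ with $TM\otimes\cx$, with flat connection
$$ds(X)=\nabla_Xs+T_Xs,\qquad T_Xs=iX\times s.$$
The complex bilinear extension $(\cdot,\cdot)$ of the metric is flat. Norms
and the adjoint $d^*$ refer to the Hermitian extension. The {\em strain} of an
$E$-valued 1-form $\omega$ is the symmetric tensor $\eta=\sym\re\omega$. Thus
the strain of $ds$ is half the Lie derivative of the metric along $\re s$. We
call $\omega$ {\em harmonic} if $d\omega=0$ and $d^*\omega=0$.

Since $T$ is parallel and each $T_X$ is Hermitian, the terms of the Laplacian
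that mix $\nabla$ and $T$ cancel \cite{MM}. On sections this gives
$d^*d=\nabla^*\nabla+2$. For a 1-form $w$, viewed as an endomorphism,
$|T\wedge w|^2=|(\tr w)I-w^{t}|^2=|w|^2+|\tr w|^2$. So for compactly supported
sections and 1-forms we have the $L^2$ inequalities
\begin{equation}\label{bochner}
2\|s\|^2\le\|ds\|^2,\qquad \|w\|^2\le\|dw\|^2+\|d^*w\|^2 .
\end{equation}

A family $M_t=(M,g_t)$, $t\in[0,1]$, of complete hyperbolic metrics is
{\em $k$-admissible} if $g_t=g_0+2\int_0^t\eta_{t'}\,dt'$, where $\eta_t$ is
the strain of a smooth closed $E$-valued form $\omega_t$ on $M_t$ with
$|\omega_t|\le k$, and the $\eta_t$ are measurable in $t$ and locally Lipschitz
uniformly in $t$. Then, for almost every $t$, we have $\dot g_t=2\eta_t$
uniformly on compact sets. The identity map $M_0\to M_1$ satisfies
\begin{equation}\label{integrate}
\log\bilip(\mathrm{id},p)\le\int_0^1|\omega_t(p)|\,dt.
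\end{equation}

A {\em $K$-quasiconformal deformation} is a homotopy equivalence whose lift to
$\hthree$ extends to a $K$-quasiconformal map of the sphere. We use Reimann's
theorem \cite{Re} in the form of \cite[Thm.~5.1]{BB1}. The harmonic strain
fields $\eta_t$ given there are the strains of the harmonic forms
$\eta_t-i{*D}\eta_t$; see \cite[\S2]{HK}.

\begin{theorem}[Reimann]\label{reimann}
A $K$-quasiconformal deformation is homotopic to the identity map
$M_0\to M_1$ of a $(3\log K)$-admissible family in which every $\omega_t$ is
harmonic. This map is $K^{3/2}$-bi-Lipschitz.
\end{theorem}

The next lemma is immediate from \cite[Cor.~2.17]{Mc}, which is also
\cite[Lem.~5.5]{BB1}.

\begin{lemma}\label{cores}
If two complete hyperbolic metrics on $M$ are $L$-bi-Lipschitz, the Hausdorff
distance between the complements of their convex cores is bounded in terms
of $L$.
\end{lemma}

We always apply interior elliptic estimates on balls in $\hthree$. The
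following lemma transfers them to $M$.

\begin{lemma}\label{lift}
There is a universal $C$ such that, if $\tilde p$ and $\tilde f$ are lifts of
a point $p$ and a function $f\ge0$, then
$$\int_{B(\tilde p,1)}\tilde f\le Ce^{2\tau(p)}\int_{B(p,1)}f.$$
\end{lemma}

\head{Proof.} If some point of $B(p,1)$ has $m$ lifts in $B(\tilde p,1)$, then
every point of $B(p,1)$ has at least $m$ lifts in $B(\tilde p,3)$. Hence
$m\le C/\vol B(p,1)$. The ball $B(p,\tau(p)+1)$ contains an embedded ball of
radius $\mu/2$, so the Bishop--Gromov inequality gives
$\vol B(p,1)\ge ce^{-2\tau(p)}$. \qed

\section{Infinitesimal inflexibility}\label{s:inf}

We need only two properties of the convex core, and cusps affect neither.

\begin{lemma}\label{volume}
For $r>0$ and $o\in C(M)$ the following hold.
\begin{enumerate}
\item $\vol\{0<\rho<r\}\le C_rA$, where $C_r$ depends only on $r$.
\item $e^{-2R}\vol(B(o,R)\cap C(M))\to0$ as $R\to\infty$.
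\end{enumerate}
\end{lemma}

\head{Proof.} A point with $0<\rho<r$ lifts to within $r$ of a support plane of
the convex hull. So a proportion $c_r>0$ of the geodesics from that point cross
$\partial C(M)$ within time $r+1$. By Santal\'o's formula, the unit vectors
with this property have Liouville measure at most $CA(r+1)$. This proves (1).

For (2), let $\mathcal D$ be the intersection of the convex hull with the
Dirichlet domain centered at a lift $\tilde o$. Since $\mathcal D$ is convex,
the volume in question is $\int_0^Rm(r)\sinh^2r\,dr$, where $m(r)$ decreases to
the visual measure of the set $G$ of ideal points of $\mathcal D$. The set $G$
lies in the limit set, and two distinct translates of it meet only within a
round circle. If $G$ had positive measure, translating a line field on $G$
would give an invariant measurable line field on a subset of the limit set of
positive measure. Sullivan proved that a finitely generated Kleinian group has
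no such field \cite{Su}. Hence $m(r)\to0$. \qed

\begin{theorem}\label{decay}
Let $\omega$ be a harmonic form on $M$ with $|\omega|\le1$. There is a
universal $C$ such that, for all $r\ge0$ and $p\in M$,
$$\int_{\{\rho>r\}}|\omega|^2\le CAe^{-2r}
\qquad\text{and}\qquad
|\omega(p)|\le C\sqrt A\,e^{\tau(p)-\rho(p)}.$$
\end{theorem}

\head{Proof.} Let $f$ be a Lipschitz function of compact support. As
$|d(f\omega)|^2+|d^*(f\omega)|^2=|\nabla f|^2|\omega|^2$, inequality
\eqref{bochner} gives
\begin{equation}\label{agmon}
\int_M(f^2-|\nabla f|^2)\,|\omega|^2\le0.
\end{equation}
Suppose $r\ge1$. Let $F(t)$ equal $t$ on $[0,1]$, $e^{t-1}$ on $[1,r]$ and
$e^{r-1}$ on $[r,\infty)$. For $a,R>0$ let $G(t)$ equal $ae^{-t}$ on $[0,R]$,
decrease linearly to zero on $[R,R+1]$, and vanish thereafter. Take
$$f=\min\{F(\rho),\,G(d(o,\cdot))\}.$$
Where $f=F(\rho)$, the function $f^2-|\nabla f|^2$ is non-negative except on
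$\{0<\rho<1\}$, and there it is at least $-1$. Where $f<F(\rho)$, it is
non-negative except on the part of $C(M)$ with $R\le d(o,\cdot)\le R+1$, and
there it is at least $-a^2e^{-2R}$. Let $R\to\infty$ in \eqref{agmon}. By
Lemma~\ref{volume},
$$e^{2(r-1)}\int_{\{\rho>r\}\cap B(o,\,\log a-r)}|\omega|^2\le CA.$$
Letting $a\to\infty$ proves the first estimate for $r\ge1$, and
Lemma~\ref{volume}(1) extends it to $r\ge0$.

The second estimate is trivial if $\rho(p)\le1$. Otherwise
$B(p,1)\subset\{\rho>\rho(p)-1\}$, and we combine the first estimate with
Lemma~\ref{lift} and the interior estimate for harmonic forms. \qed

\section{Inflexibility}\label{s:inflex}

Along a geodesic that crosses the thin part, Theorem~\ref{decay} only bounds
the strain by a constant, and the crossing can be arbitrarily long.
Nevertheless its total change in length is bounded by a multiple of the same
constant.

\begin{lemma}{\sc (Thin Crossings)}\label{crossing}
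Let $\sigma$ be a geodesic segment in the closure of a component of the thin
part, and shortest among the paths in that closure with the same endpoints. Let
$\omega$ be a closed $E$-valued 1-form with strain $\eta$, and suppose
$|\omega|\le m$ within distance $1$ of $\sigma$. Then, for a universal $C$,
$$\Big|\int_\sigma\eta(\dot\sigma,\dot\sigma)\Big|\le Cm.$$
\end{lemma}

\head{Proof.} Lift $\sigma$ to the upper half space so that
$\sigma(u)=(0,e^u)$, and identify flat sections with traceless matrices. Put
$$U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Then $\eta(\dot\sigma,\dot\sigma)=\frac12\re(\omega(\dot\sigma),X)$. Up to a
fixed factor, the norm at $\sigma(u)$ is given by
$$|aU+bX+cV|_u^2=|a|^2e^{-2u}+2|b|^2+|c|^2e^{2u}.$$

The lifted thin component is a union of nested cylinders or horoballs, one for
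each short element of its stabilizer. So a single $\gamma\ne1$ in $\Gamma$
moves all its points at most $\mu$. Write a lift of $\gamma$ to
$\mathrm{SL}_2(\cx)$ as $tI+Y$ with $Y=aU+bX+cV$, so that $t^2-1=b^2+ac$. If
$\delta(u)$ is the displacement of $\sigma(u)$ and, for loxodromic $\gamma$,
$r(u)$ is its distance to the axis, then
\begin{equation}\label{displace}
2\cosh\delta(u)=2|t|^2+|Y|_u^2,\qquad |Y|_u^2=2|t^2-1|\cosh2r(u).
\end{equation}
Since $2|b^2+ac|\le|Y|_u^2$, the first formula gives $\delta(u)\le2|Y|_u$. If
the component is a tube of radius at most $1$, then $\sigma$ has length at most
$3$ and we are done. For a larger tube, \eqref{displace} applied at a point at
distance $1$ from the axis gives $|t^2-1|\le(\cosh\mu-1)/(\cosh2-1)$. For a
cusp, $t^2=1$. So we may assume $|t|\ge1/2$.

For a flat section $Z$ the scalar form $(\omega,Z)$ is closed on $\hthree$, and
$\gamma Z\gamma^{-1}-\gamma^{-1}Z\gamma=2t[Y,Z]$. For any subsegment $J$, the
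invariance of $\omega$ therefore gives
$$2t\int_J(\omega,[Y,Z])=\int_{\gamma^{-1}J}(\omega,Z)-\int_{\gamma J}(\omega,Z).$$
By Stokes' theorem the right side is a difference of integrals over two paths,
of lengths $2\delta(u)$, through the endpoints $\sigma(u)$ of $J$. Thus
\begin{equation}\label{telescope}
\Big|\int_J(\omega,[Y,Z])\Big|\le Cm\max_{\sigma(u)\in\partial J}|Y|_u|Z|_u .
\end{equation}

On the subsegment where $|a|e^{-u}\ge\max\{|b|/2,|c|e^u\}$ write
$$X=[Y,V/a]+2(b/a)V.$$
There $|Y|_u|V/a|_u\le C$ and $\int|b/a|e^u\,du\le2$. By \eqref{telescope}, the
integral of $(\omega,X)$ over this subsegment is at most $Cm$ in absolute
value. The subsegment where $|c|e^u\ge\max\{|b|/2,|a|e^{-u}\}$ is treated in
the same way, using $X=-[Y,U/c]+2(b/c)U$. On the remaining subsegment
$|a|e^{-u}$ and $|c|e^u$ are both less than $|b|/2$. If it is non-empty, then
$\gamma$ is loxodromic and \eqref{displace} gives $\cosh2r\le5/3$ along it. It
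therefore lies within distance $1$ of the core geodesic, and since $\sigma$ is
shortest its length is at most $3$. \qed

Consider an admissible family, a fixed closed set $F\subset M$ and a point $p$.
The function $t\mapsto d_{M_t}(p,F)$ is Lipschitz. If $\sigma$ is a shortest
path from $F$ to $p$ at time $t$, then the length of $\sigma$ bounds this
function from above at all times, with equality at $t$. So for almost every
$t$,
\begin{equation}\label{variation}
\frac d{dt}\,d_{M_t}(p,F)=\int_\sigma\eta_t(\dot\sigma,\dot\sigma).
\end{equation}
We use a subscript $t$ for quantities computed in $M_t$.

\begin{lemma}\label{staythin}
In a $k$-admissible family, $|\tau_t-\tau_0|$ and $|\bar\tau_t-\bar\tau_0|$ are
bounded in terms of $k$.
\end{lemma}

\head{Proof.} Moving a distance $u$ straight out of a tube or cusp multiplies
$\sinh(\delta/2)$ by at least $\cosh u$, where $\delta$ is the displacement of
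any element of the stabilizer. So a lower bound on the injectivity radius at a
point bounds $\tau$ there. It follows that the thick part $F$ of $M_0$ is at
bounded Hausdorff distance from that of $M_t$. A shortest path in $M_t$ from
$F$ to $p$ thus lies in the thin part after an initial segment of bounded
length. Now \eqref{variation} and Lemma~\ref{crossing} bound
$|\tau_t-\tau_0|$. In particular, a point with $\tau$ large at one time is thin
at all times, and the type of its component cannot change. This bounds
$|\bar\tau_t-\bar\tau_0|$. \qed

\head{Proof of Theorem~\ref{main}.} Take the family of Theorem~\ref{reimann},
and let constants depend on $K$ and $A$. Let $F$ be the closure of
$M\setminus C(M_0)$ and put $D_t=d_{M_t}(\cdot,F)$. Lemma~\ref{cores} gives
$|D_t-\rho_t|\le C$, so by Theorem~\ref{decay}
\begin{equation}\label{pointwise}
|\omega_t|\le C\min\{1,\,e^{\tau_t-D_t}\}.
\end{equation}

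Let $\sigma$ be a shortest path in $M_t$ from $F$ to $p$, parametrized so that
$D_t(\sigma(u))=u$. We claim that \eqref{variation} is bounded. We may assume
that $\sigma$ has length at least $1$. Consider the maximal parameter intervals
that $\sigma$ spends in the thin part, and let $a_1<a_2<\cdots$ be the left
endpoints of those of length at least $1$. If $a_j>0$, then
$\tau_t(\sigma(u))\le u-a_j$ on the $j$th interval. So $|\omega_t|\le Ce^{-a_j}$
within distance $1$ of the corresponding segment, and this is also true if
$a_j=0$. Outside these intervals $\tau_t(\sigma(u))\le1$. By
Lemma~\ref{crossing}, and since $a_{j+1}\ge a_j+1$,
$$|\dot D_t(p)|\le C\sum_je^{-a_j}+C\int_0^\infty e^{-u}\,du\le C.$$

Thus $D_t(p)\ge\rho_0(p)-C$ for all $t$. By Lemma~\ref{staythin} and
\eqref{pointwise} we have $|\omega_t(p)|\le Ce^{\tau_0(p)-\rho_0(p)}$, and
\eqref{integrate} completes the proof. \qed

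\section{Cusps}\label{s:cusps}

In this section we change a harmonic form by an exact form so that it decays in
the pared depth.

Give each cusp upper half space coordinates $(z,h)$, $z=x+iy$, in which
$z\mapsto z+1$ is a shortest translation. Then $P_\ve=\{h>1/\ve\}$ for
$\ve\le\mu$. The cusp is fibered by the {\em circles} on which $y$ and $h$ are
constant. In a rank two cusp $y$ is periodic, which makes no difference to what
follows. We say that a point is {\em below height $h_1$} if it is not in
$P_{1/h_1}$. Since $\infty$ is a limit point, the vertical ray above a point of
$C(M)$ lies in $C(M)$.

At the point $(z,h)$, let $e_j\in E$ be the Killing field that extends the
vector field $\frac1{j!}(z-\zeta)^j\partial_\zeta$ on the sphere, for
$j=0,1,2$. This frame is orthogonal and invariant under translations, $|e_j|$
is a constant multiple of $h^{j-1}$, and the real and imaginary parts of $e_0$
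are horizontal. Set $Ne_j=e_{j-1}$ and $Se_j=e_{j+1}$, where $e_{-1}=e_3=0$.
Then
$$d=d_0+dz\wedge N,$$
where $d_0$ differentiates the coefficients. For a form $w$, let $[w](y,h)$ be
the root mean square of $|w|$ on a circle.

\begin{prop}\label{homotopy}
On a cusp $\{h\ge h_1\}$ with $h_1\ge1/\mu$ there are linear operators $\cK$
and $\Pi$ such that every smooth $E$-valued 1-form $w$ can be written
$$w=d\cK w+\cK dw+\Pi w+f(y)\,dy\otimes e_0,$$
and the following hold with a universal $C$.
\begin{enumerate}
\item If $w$ is a form of degree $q=1$ or $2$, then
$$[\cK w](y,h)\le C[w](y,h)+C\int_{h_1}^h\Big(\frac{h'}h\Big)^{2-q}
[w](y,h')\,\frac{dh'}{h'}.$$
\item $|f(y)\,dy\otimes e_0|\le C[w](y,h_1)$ at all heights.
\item $\Pi$ acts on each circle separately, $[\Pi w]\le C[w]$, and $\Pi w=0$ if
$w$ is exact or if $w$ is closed and bounded.
\end{enumerate}
The estimates also hold with the maximum on each circle in place of $[\,\cdot\,]$.
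\end{prop}

\head{Proof.} Averaging in $x$ commutes with $d$, so we may treat forms of
average zero and $x$-invariant forms separately. Let $\iota$ be contraction
with $\partial_x$. The operator $d\iota+\iota d=\partial_x+N$ commutes with $d$
and $\iota$, and on forms of average zero it has the bounded inverse
$\sum_{j=0}^2(-N)^j\partial_x^{-j-1}$. On these forms we take
$\cK=\iota(\partial_x+N)^{-1}$, $\Pi=0$ and $f=0$.

Write an invariant form as $w=dz\wedge\alpha+\beta$, where
$\alpha=\sum\alpha^je_j$ and $\beta=\sum\beta^je_j$ involve only $dy$ and $dh$.
Then $dw=dz\wedge(N\beta-d_0\alpha)+d_0\beta$. With $\cK_0w=S\alpha$ we get
$$d\cK_0w+\cK_0dw=dz\wedge NS\alpha+SN\beta=w-dz\wedge\alpha^2e_2-\beta^0e_0 .$$
Since $|\alpha|\le|w|/h$ and $|S|\le Ch$, we have $|\cK_0w|\le C|w|$. Define
$$\Pi w=dz\wedge\alpha^2e_2,\qquad
\cK w=\cK_0w+\Big(\int_{h_1}^h\iota_{\partial_h}\beta^0\,dh'\Big)e_0,$$
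and let $f(y)\,dy$ be the restriction of $\beta^0$ to $h=h_1$. The usual
homotopy formula for the scalar form $\beta^0$ gives the decomposition. The
estimates follow from $|dy|=|dh|=h$ and $|e_0|=c/h$.

If $w=ds$, then the average of $w$ has $\alpha$ in the image of $N$, so
$\alpha^2=0$. If $w$ is closed, its $e_2$-coefficient is a closed scalar form
whose period around every circle is the same constant $\alpha^2$. This constant
is at most $Ch^{-2}\sup|w|$ for every $h$, so it vanishes when $w$ is bounded.
\qed

\head{Weights.} Fix $\lambda\in(0,1)$ and put $\lambda'=(1+\lambda)/2$. Let
$\ve<\mu/10$ and $H=1/\ve$. Choose a smooth function $\phi_0$ that vanishes
below height $H$, is a non-increasing function of $h$ in each cusp, and
satisfies $|\nabla\phi_0|\le1$ and $|\phi_0+\log(h/H)|\le1$ on $P_\ve$.

For $R\ge10$, mollify $\min\{\rho_\ve,R\}$ with a radial kernel on $\hthree$ of
small radius depending on $\lambda$. Precompose the result with a smoothed
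version of $\pi$, which moves points vertically and is the identity below
height $H/2$. This gives a smooth function $u$ with
$$|u-\min\{\rho_\ve,R\}|\le1,\qquad |\nabla u|\le Ce^{-\phi_0},\qquad
\lambda|\nabla u|\le\lambda'\ \text{ below height }H/2.$$
Below height $100H$, the derivatives of $u$ and $\phi_0$ of each positive order
are bounded in terms of that order and $\lambda$. Set
$$\phi=\lambda u+\phi_0,\qquad\|w\|_\phi=\|e^\phi w\|,\qquad
d_\phi^*=d^*-2\iota_{\nabla\phi},$$
so that $d^*_\phi$ is the adjoint of $d$ for the weighted norm. In $P_\mu$ we
have
\begin{equation}\label{vertical}
\phi(x,y,h)-\phi(x',y,h')\le\lambda\log(h/h')+3\qquad\text{for }h\ge h'.
\end{equation}
High in a cusp the horizontal gradient of $\phi$ may be very large, so
\eqref{bochner} is of no use there. But $\cK$ does not mix different values of
$y$, and \eqref{vertical} suffices to control it. We regard $\Pi w$ as zero
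outside $P_\mu$.

\begin{lemma}\label{coercive}
There are $\ve$ and $C$, depending only on $\lambda$, such that every smooth
$E$-valued 1-form with $\|w\|_\phi<\infty$ satisfies
$$\|w\|_\phi\le C\big(\|dw\|_\phi+\|d_\phi^*w\|_\phi+\|\Pi w\|_\phi\big).$$
\end{lemma}

\head{Proof.} As $M$ is complete and $\Pi$ is bounded, we may assume that $w$
has compact support. Put $Q(w)=\|dw\|_\phi+\|d_\phi^*w\|_\phi$.

Suppose $w$ is supported below height $H/2$. We have
$$d(e^\phi w)=e^\phi(dw+d\phi\wedge w),\qquad
d^*(e^\phi w)=e^\phi(d_\phi^*w+\iota_{\nabla\phi}w).$$
So \eqref{bochner} gives $\|w\|_\phi\le Q(w)+\lambda'\|w\|_\phi$.

Suppose instead that $w$ is supported in $P_\mu$. Apply
Proposition~\ref{homotopy} with $h_1=1/\mu$, so that $f=0$. With $r=\log h$ the
volume element is $e^{-2r}dx\,dy\,dr$. By \eqref{vertical}, the integral in
part (1), multiplied by $e^{\phi-r}$, is at most a universal multiple of the
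convolution of $e^{\phi-r}[w]$ with $e^{-(1-\lambda)r}{\bf 1}_{r>0}$. By Young's
inequality, $\cK$ has weighted norm at most $C/(1-\lambda)$ in both degrees.
Taking the weighted inner product of the decomposition of $w$ with $w$, and
integrating by parts, gives
$$\|w\|_\phi\le\frac C{1-\lambda}\,Q(w)+\|\Pi w\|_\phi.$$

The constants in these two cases are independent of $\ve$. In general write
$w=\psi w+(1-\psi)w$, where $\psi$ is a function of height that rises from $0$
to $1$ strictly between $1/\mu$ and $H/2$, with
$|\nabla\psi|\le2/\log(\mu H/2)$. We obtain
$$\|w\|_\phi\le C_\lambda Q(w)+\|\Pi w\|_\phi
+\frac{C_\lambda}{\log(\mu H/2)}\|w\|_\phi ,$$
and for small $\ve$ the last term can be absorbed. \qed

\begin{theorem}\label{linearpared}
Let $\ve=\ve(\lambda)$ be as in Lemma~\ref{coercive}, and let $\omega$ be
harmonic with $|\omega|\le1$. There is a smooth section $s$ of $E$ such that
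the following hold for $\omega'=\omega-ds$, with $C=C(\lambda,A)$.
\begin{enumerate}
\item $|s|+|ds|\le C$, and $|\nabla^js(p)|$ is bounded in terms of $j$,
$\lambda$, $A$ and an upper bound for $\tau(p)$.
\item $|\omega'|\le Ce^{\bar\tau-\lambda\rho_\ve}$ on $M$.
\item On each component of $P_{\ve/2}$ we have $\omega'=f(y)\,dy\otimes e_0$
for some function $f$.
\end{enumerate}
\end{theorem}

\head{Proof.} All constants below are independent of $R$.

{\em The weighted minimizer.} Let $\chi$ be a fixed smooth function of $u$,
equal to $0$ for $u\le2$ and to $1$ for $u\ge3$, and put $w_0=\chi\omega$. This
form is supported in $C(M)$, so $\|w_0\|\le C$ by Theorem~\ref{decay}. Since
$d\omega=0$ and $\Pi\omega=0$, both $dw_0$ and $\Pi w_0$ are supported in
$$Z=\{0<\rho_\ve<5\},$$
and both are bounded there by $Ce^{-\phi}$. The part of $Z$ below height $2H$
lies in $\{0<\rho<6\}$. The set $Z\cap P_\ve$ is a union of vertical rays, so
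three quarters of its volume lies below height $2H$. Hence $\vol Z\le CA$ by
Lemma~\ref{volume}, and
$$\|dw_0\|_\phi+\|\Pi w_0\|_\phi\le C.$$

As $|\nabla\phi_0|\le1<\sqrt2$, the first inequality of \eqref{bochner} gives
\begin{equation}\label{poincare}
\|s\|_{\phi_0}\le3\|ds\|_{\phi_0}
\end{equation}
for compactly supported sections. For fixed $R$ the norms $\|\cdot\|_\phi$ and
$\|\cdot\|_{\phi_0}$ are equivalent. Project $w_0$, orthogonally for
$\|\cdot\|_\phi$, to the closure of the differentials of such sections. The
projection is $ds$ for a section $s$ satisfying \eqref{poincare}. The form
$w=w_0-ds$ has $d^*_\phi w=0$, that is,
\begin{equation}\label{elliptic}
\nabla^*\nabla s-2\nabla_{\nabla\phi}s+2s-2i\,\nabla\phi\times s=d_\phi^*w_0.
\end{equation}
In particular $s$ is smooth. Since $dw=dw_0$ and $\Pi w=\Pi w_0$,
Lemma~\ref{coercive} gives $\|w\|_\phi\le C$. Then
$\|ds\|_{\phi_0}\le\|w_0\|+e\|w\|_\phi\le C$, and so $\|s\|_{\phi_0}\le C$.

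{\em Pointwise bounds.} Below height $100H$, the coefficients and the right
side of \eqref{elliptic} are bounded with all their derivatives. Interior
estimates and Lemma~\ref{lift} give $|s|\le C$ at all points below height $30H$
that are not in a Margulis tube. At an interior maximum of $|s|$ in a tube,
pairing \eqref{elliptic} with $s$ gives
$$(2-2\lambda')|s|\le|d_\phi^*w_0|\le C.$$
So $|s|\le C$ in the tubes as well. Interior estimates now bound all
derivatives of $s$ below height $10H$.

On a unit ball where $\chi=1$, the form $w=\omega-ds$ solves the elliptic
system $dw=0$, $d^*w=2\iota_{\nabla\phi}w$. If the center of the ball is below
height $10H$, then Lemma~\ref{lift} and $\|w\|_\phi\le C$ give
$|\omega-ds|\le Ce^{\tau-\phi}$ at the center. At the other points below height
$10H$ the function $\phi$ is bounded, so the same estimate holds there.

Let $R\to\infty$, pass to a subsequence on which $s$ converges smoothly on
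compact sets below height $5H$, and cut the limit off between heights $3H$ and
$4H$. We obtain a section $s_1$ on $M$, bounded with all its derivatives, such
that $\omega_1=\omega-ds_1$ satisfies (2) below height $3H$.

{\em The top of the cusp.} The form $\omega_1$ is closed and bounded.
Proposition~\ref{homotopy}, now with $h_1=H$, gives
$\omega_1=d\cK\omega_1+f(y)\,dy\otimes e_0$, with $\cK\omega_1$ bounded. It also
bounds $|f(y)\,dy\otimes e_0|$ at all heights, and $|\cK\omega_1|$ below height
$2H$, by $Ce^{-\lambda\rho_\ve}$. Let $\xi$ be a function of height that rises
from $0$ to $1$ strictly between $H$ and $2H$, and take
$s=s_1+\xi\cK\omega_1$. Then
$$\omega'=(1-\xi)\omega_1+\xi f(y)\,dy\otimes e_0-d\xi\otimes\cK\omega_1,$$
which proves (2), (3) and the first part of (1). The bounds on higher
derivatives follow from the explicit formula for $\cK$. \qed

\section{Pared inflexibility}\label{s:pared}

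It remains to integrate these forms, and to check that little pared depth is
lost on the way.

\head{Proof of Theorem~\ref{pared}.} Fix $\nu\in(\lambda,1)$ and let
$\ve=\ve(\nu)=1/H$. Constants may depend on $\lambda$, $K$ and $A$. Apply
Theorem~\ref{linearpared}, with exponent $\nu$ and after scaling, to each form
$\omega_t$ of Theorem~\ref{reimann}. The pairs $(t,s)$ satisfying its
conclusions form a Borel subset of $[0,1]\times C^\infty(M,TM\otimes\cx)$. By
the Jankov--von Neumann selection theorem \cite[18.1]{Ke}, we may choose the
sections $s_t$ to be Lebesgue measurable in $t$.

The vector fields $-\re s_t$ are bounded, and their derivatives are locally
bounded uniformly in $t$. So they generate diffeomorphisms $\psi_t$ of $M$. The
family $\psi_t^*g_t$ is $C$-admissible, with forms
$\psi_t^*(\omega_t-ds_t)$. We take $\Phi=\psi_1$. From now on we denote these
new metrics by $g_t$ and these forms by $\omega'_t$. They satisfy (2) and (3)
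of Theorem~\ref{linearpared}, and we must estimate the identity map.

The height $h_t(p)$ of a point in a cusp is determined by the length of the
shortest geodesic loop at $p$. If $h_t(p)>2H$, this loop lies above height $2H$
in a plane where $y$ is constant. By (3), $\omega'_t$ vanishes on its tangent
vectors, so $\dot h_t(p)=0$ for almost every such $t$. Thus the set
$P_{\ve/2}$, and the function $h$ on it, do not depend on $t$. The strain of
$f(y)\,dy\otimes e_0$ is horizontal, so the gradient of $h$ does not depend on
$t$ either. Consequently the manifold $M'=M\setminus P_{\ve/2}$ and the
vertical retraction $M\to M'$ are independent of $t$. This retraction preserves
$\rho_{\ve,t}$ and maps $M\setminus C(M_t)$ into itself.

On $M'$ let $\hat g_t$ equal $g_t$ below height $H$ and $(h_t/H)^2g_t$ above
it. Let $D_t$ be the $\hat g_t$-distance in $M'$ to the closure $F$ of
$M'\setminus C(M_0)$. For $\hat g_t$, the retraction $\pi_t$ is $1$-Lipschitz and
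moves points at most $1$. A path of bounded $g_t$-length that starts in $M'$
retracts to a path of bounded $\hat g_t$-length in $M'$. With
Lemma~\ref{cores}, these facts give
$$|D_t-\rho_{\ve,t}|\le C\qquad\text{on }M'.$$

Let $\sigma$ be a $\hat g_t$-shortest path from $F$ to $p\in M'$, with
$D_t(\sigma(u))=u$. As in \eqref{variation}, $|\dot D_t(p)|$ is bounded for
almost every $t$ by the rate of change of the length of $\sigma$. Outside the
Margulis tubes, both $g_t$ and the conformal factor change at logarithmic rate
at most $Ce^{-\nu u}$ at $\sigma(u)$. Let $(a,b)$ be a maximal interval that
$\sigma$ spends in a tube. If $b\le(1+\nu/2)a$, then on this interval
$\bar\tau_t(\sigma(u))\le u-a\le\nu u/2$, so $|\omega'_t|\le Ce^{-\nu u/2}$.
These parts of $\sigma$, together with the intervals with $b\le1$, contribute a
bounded amount. There are at most $C\log(2+D_t(p))$ other intervals, and each
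contributes a bounded amount by Lemma~\ref{crossing}. Hence
$|\dot D_t|\le C\log(2+D_t)$. Since $D_t\le CD_0$, we conclude that
$$\rho_{\ve,t}\ge\rho_{\ve,0}-C\log(2+\rho_{\ve,0})$$
on $M'$, and therefore on $M$. Together with Lemma~\ref{staythin} this gives
$$|\omega'_t|\le C(2+\rho_{\ve,0})^Ce^{\bar\tau_0-\nu\rho_{\ve,0}}
\le Ce^{\bar\tau_0-\lambda\rho_{\ve,0}}.$$
As also $|\omega'_t|\le C$, the theorem follows from \eqref{integrate}. \qed

\section{Chains of Margulis tubes}\label{s:chains}

To prove Theorem~\ref{optimal} we build a chain of $k$ tubes, each of radius
about $\log n$. Each link adds about $2\log n$ to the depth, and passes on a
deformation with a factor of about $n^{-2}$. Throughout this section $n$ is a
large even integer, and constants are universal unless stated otherwise.

\head{Truncated tetrahedra.} Given small numbers $\ell_{ij}\ge0$,
$1\le i<j\le4$, the symmetric matrix $G$ with $G_{ii}=1$ and
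$G_{ij}=-\cosh\ell_{ij}$ has signature $(3,1)$. It is the Gram matrix of the
unit normals $v_i$ to four planes in the hyperboloid model. These planes,
together with the four planes orthogonal to three of them, bound a truncated
tetrahedron. The first four carry its {\em truncation faces}. The others carry
its {\em lateral faces}, which are right-angled hexagons determined by three of
the $\ell_{ij}$. The edge $ij$ joins two truncation faces and has length
$\ell_{ij}$. It degenerates to an ideal vertex when $\ell_{ij}=0$. In terms of
principal minors, the dihedral angle at the edge $12$ satisfies
$$\sin^2\theta_{12}=\frac{\det G\,\det G_{12}}{\det G_{123}\det G_{124}},
\qquad\text{so}\qquad\theta_{12}=\ell_{12}\big(1+O(\max\ell_{ij}^2)\big).$$

Suppose $\ell_{12}=\ell>0$, $\ell_{34}=\ell'$, and the other lengths vanish. The
projections of $v_3$ and $v_4$ to the orthogonal complement of $v_1,v_2$ have
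length $\coth(\ell/2)$, and their difference has length $2\cosh(\ell'/2)$. So
the angle at the edge $12$ is
\begin{equation}\label{angle}
\theta(\ell,\ell')=2\arcsin\big(\tanh(\ell/2)\cosh(\ell'/2)\big).
\end{equation}
Let $r$ be the distance from the edge $12$ to the plane of either lateral face
not containing it, and, if $\ell'>0$, let $r'$ be its distance to the edge $34$.
Then
\begin{equation}\label{radii}
\cosh r=\frac1{\sin(\theta/2)},\qquad
\cosh r'=\frac1{\sinh(\ell/2)\sinh(\ell'/2)}.
\end{equation}
The first formula is computed in a truncation face, a triangle with angles
$\theta,0,0$. The second is computed from the midpoints of the two edges, which
are proportional to $v_1+v_2$ and $v_3+v_4$.

\head{The gluing.} Take tetrahedra $\Delta_i$, $1\le i\le(2k+3)n$, and put
$$I_j=\{2nj+1,\dots,2nj+3n\},\qquad0\le j\le k.$$
The last third of $I_j$ is the first third of $I_{j+1}$. Let $c_j$ be the cyclic
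permutation of $I_j$ that runs up through the odd elements and then down
through the even ones. Put $a=c_0c_2c_4\cdots$ and $b=c_1c_3c_5\cdots$. Glue the
face $124$ of $\Delta_i$ to the face $123$ of $\Delta_{a(i)}$, and the face
$234$ of $\Delta_i$ to the face $134$ of $\Delta_{b(i)}$, preserving the order of
the vertices. Omit the single gluing corresponding to $a(2)=1$, so that two
faces stay free. The gluings are given by odd permutations, so the result is
orientable.

Each cycle $c_j$ gives an edge class $\mathsf e_j$ of valence $3n$, made of edges
$12$ for even $j$ and of edges $34$ for odd $j$. The free faces contain three
edge classes: $\mathsf e_0$, the class of $13$ and $23$ in $\Delta_1$, and the
class of $14$ and $24$ in $\Delta_2$. Give the last two length $1/n$, give
$\mathsf e_j$ length $\ell_j$, and give all other edges length zero. We choose
$\ell_0\in[1/(2n),1/n]$ freely. With $\ell_{k+1}=0$, the angle around
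$\mathsf e_j$ is $2\pi$ when
\begin{equation}\label{gluing}
\theta(\ell_j,\ell_{j-1})+\theta(\ell_j,0)+\theta(\ell_j,\ell_{j+1})
=\frac{2\pi}n,\qquad1\le j\le k.
\end{equation}
On the cube $[1/n,3/n]^k$ the left side is $3\ell_j(1+O(n^{-2}))$. So the
Poincar\'e--Miranda theorem gives a solution in this cube. Fix one for each
$\ell_0$.

Let $W$ be the double of the complex along the truncation faces. The cross
section of an ideal vertex is a rectangle, which we scale so that its two sides
on truncation faces are at distance $1$. These rectangles match under the
gluings, so each edge class of length zero gives a complete rank two cusp of
$W$. The free faces double to two geodesic pairs of pants. They form a closed
surface of genus two, bent along three geodesics with interior angles at most
$3+O(n^{-2})<\pi$. Thus $W$ is complete with convex boundary, and embeds as a
convex submanifold of a complete hyperbolic manifold $M$ with the same
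fundamental group \cite{CEG}. Every vertex of our polyhedra lies on a closed
geodesic or is a parabolic fixed point, so $W=C(M)$.

\begin{lemma}\label{transmit}
Let $M$ and $M'$ correspond to $\ell_0\ne\ell'_0$. Then
$$|\ell_k-\ell'_k|\ge(c/n^2)^k\,|\ell_0-\ell'_0|.$$
Given $K>1$, the natural homotopy equivalence between $M$ and $M'$ is realized
by a $K$-quasiconformal deformation if $|\ell_0-\ell'_0|$ is less than a
constant depending on $n$ and $K$ but not on $k$.
\end{lemma}

\head{Proof.} Put $x_j=\ell_j-\ell'_j$. In our range, \eqref{angle} shows that
the two partial derivatives of $\theta(s,t)$ are $1+O(n^{-2})$ and
$\frac14st(1+O(n^{-2}))$. Subtracting the two versions of \eqref{gluing} gives
$$\alpha_jx_j+\beta_jx_{j-1}+\gamma_jx_{j+1}=0,$$
with $\alpha_j=3+O(n^{-2})$, $cn^{-2}\le\beta_j\le Cn^{-2}$ and
$|\gamma_j|\le Cn^{-2}$. Since $x_{k+1}=0$, downward induction gives
$$cn^{-2}|x_{j-1}|\le|x_j|\le|x_{j-1}|.$$
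This proves the first claim, and shows that all edge lengths differ by at most
$|x_0|$.

Represent finite vertices by unit vectors and ideal vertices by the null
vectors $v_i+v_j$. Subdivide each polyhedron barycentrically, using normalized
sums of these vectors, and map corresponding simplices by the projectivized
linear maps that match their vertex vectors. These maps agree on the glued
faces. For fixed $n$ the simplices range over compact families and have at most
one ideal vertex. So we obtain a homeomorphism $W\to W'$ whose bi-Lipschitz
constant tends to $1$ with $|x_0|$, uniformly in $k$. The complement of $W$
consists of two pieces over the pants, with metrics $dr^2+\cosh^2r\,g$, and
three wedges, with metrics $dr^2+\cosh^2r\,dz^2+\sinh^2r\,d\vartheta^2$. Extend
the map by preserving $r$ and scaling $\vartheta$. Its bi-Lipschitz constant
still tends to $1$, and hence so does the dilatation of its boundary values
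\cite{Ge}. \qed

For $1\le j\le k$, exactly two lateral faces separate the tetrahedra in the
lower half of $I_j$ from those in the upper half. Both contain $\mathsf e_j$. Let
$\Sigma_j\subset W$ be the double of their union. It separates the tetrahedra
of lower index from those of higher index.

\begin{lemma}\label{deep}
Every point of $\Sigma_k$ has depth at least $(k-1)(2\log n-C)$.
\end{lemma}

\head{Proof.} It suffices to show that every path in $W$ from $\Sigma_j$ to
$\Sigma_{j+1}$ has length at least $2\log n-C$. Lay out the tetrahedra of $I_j$
in $\hthree$ around the line containing $\mathsf e_j$. Let $r_j$ be the distance
to this line, and $f_j$ the distance to the two half-planes bounded by it that
contain the faces of $\Sigma_j$. Each tetrahedron in an outer third of $I_j$ is
separated from these half-planes by at least $n/4-1$ others, and so by an angle
of at least $1/5$. On such a tetrahedron $f_j\ge r_j-C$.

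By \eqref{radii}, we can therefore choose $R=\log n-C$ with two properties.
First, in the outer thirds of $I_j$ we have $f_j\ge R$ on the lateral faces not
containing $\mathsf e_j$. Second, $f_j$ and $f_{j+1}$ are nowhere both less than
$R$ on a tetrahedron of $I_j\cap I_{j+1}$. In the middle third of $I_j$, the two
lateral faces of a tetrahedron that do not contain $\mathsf e_j$ are glued to
each other by the reflection in the plane bisecting $\mathsf e_j$. This
reflection preserves $f_j$.

It follows that $\min\{f_j,R\}$ extends, by the constant $R$ and by doubling, to
a $1$-Lipschitz function on $W$ that vanishes on $\Sigma_j$. By the second
property, the open $R$-neighborhoods of $\Sigma_j$ and $\Sigma_{j+1}$ are
disjoint. \qed

\head{Proof of Theorem~\ref{optimal}.} The surface $\Sigma_k$ contains a totally
geodesic pair of pants with two cusps and a boundary geodesic of length
$2\ell_k$. By the trace identity, the figure eight geodesic $\gamma$ around its
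two cusps has length $L$ given by
$$\cosh(L/2)=2+\cosh\ell_k.$$
Two non-commuting loops of bounded length pass through each point of $\gamma$.
By the Margulis lemma, the injectivity radius along $\gamma$ is at least a
universal $\epsilon_0$.

Given $n$ and $K$, fix two values of $\ell_0$ as in Lemma~\ref{transmit}. For
each $k$, name the two manifolds $M_0$ and $M_1$ so that the corresponding
lengths satisfy $L_0<L_1$. A diffeomorphism $\Phi\colon M_0\to M_1$ in the given
homotopy class takes $\gamma$ to a curve of length at least $L_1$. So at some
point $p\in\gamma$,
$$\log\bilip(\Phi,p)\ge\log(L_1/L_0)\ge c(n,K)\,(c/n^2)^k.$$
By Lemma~\ref{deep},
$$e^{\kappa\rho(p)}\log\bilip(\Phi,p)\ge
c(n,K,\kappa)\,\big(ce^{-\kappa C}n^{2\kappa-2}\big)^k.$$
Since $\kappa>1$, we can fix $n$ so large that the base of this power exceeds
$1$. The right side then tends to infinity with $k$. \qed

\head{Remark.} A path that crosses the middle third of $I_j$ and avoids the
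Margulis tubes must turn through a definite angle about $\mathsf e_j$, while
staying at distance at least $\log n-C$ from it. So the depth of $\gamma$,
measured in the complement of the tubes, is at least $cn(k-1)$. The distortion
on $\gamma$ is at least $c(n,K)(c/n^2)^k$, and $n$ is arbitrary. Hence no
positive rate depending only on $K$ and $A$ is possible in
Theorem~\ref{pared} if the tubes are removed along with the cusps.

\begin{thebibliography}{CFMP}

\bibitem[Ag]{Ag} S.~Agmon. {\em Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem[BB1]{BB1} J.~Brock and K.~Bromberg. Geometric inflexibility and
3-manifolds that fiber over the circle. {\em J. Topology} {\bf 4}(2011), 1--38.

\bibitem[BB2]{BB2} J.~Brock and K.~Bromberg. Geometric inflexibility of
hyperbolic cone-manifolds. {\tt arXiv:1412.4635}.

\bibitem[BB3]{BB3} J.~Brock and K.~Bromberg. Inflexibility, Weil-Petersson
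distance, and volumes of fibered 3-manifolds. {\tt arXiv:1412.0733}.

\bibitem[BKM]{BKM} K.~Bromberg, A.~Kent, and Y.~Minsky. Skinning bounds along
thick rays. {\tt arXiv:1803.09777}.

\bibitem[CEG]{CEG} R.~Canary, D.~Epstein, and P.~Green. Notes on notes of
Thurston. In {\em Analytical and Geometric Aspects of Hyperbolic Space}.
Cambridge University Press, 1987.

\bibitem[CFMP]{CFMP} F.~Costantino, R.~Frigerio, B.~Martelli, and C.~Petronio.
Triangulations of 3-manifolds, hyperbolic relative handlebodies, and Dehn
filling. {\em Comment. Math. Helv.} {\bf 82}(2007), 903--933.

\bibitem[Ge]{Ge} F.~Gehring. Rings and quasiconformal mappings in space.
{\em Trans. AMS} {\bf 103}(1962), 353--393.

\bibitem[HK]{HK} C.~Hodgson and S.~Kerckhoff. Rigidity of hyperbolic
cone-manifolds and hyperbolic Dehn surgery. {\em J. Diff. Geom.}
{\bf 48}(1998), 1--59.

\bibitem[H\"o]{Ho} L.~H\"ormander. $L^2$ estimates and existence theorems for
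the $\bar\partial$ operator. {\em Acta Math.} {\bf 113}(1965), 89--152.

\bibitem[Ke]{Ke} A.~Kechris. {\em Classical Descriptive Set Theory}.
Springer-Verlag, 1995.

\bibitem[MaMa]{MaMa} H.~Masai and R.~Matsuda. On the asymptotics of convex core
volumes of once-punctured torus groups. {\tt arXiv:2607.25319}.

\bibitem[MM]{MM} Y.~Matsushima and S.~Murakami. On vector bundle valued
harmonic forms and automorphic forms on symmetric Riemannian manifolds.
{\em Annals of Math.} {\bf 78}(1963), 365--416.

\bibitem[MP]{MP} R.~Mazzeo and R.~Phillips. Hodge theory on hyperbolic
manifolds. {\em Duke Math. J.} {\bf 60}(1990), 509--559.

\bibitem[Mc]{Mc} C.~McMullen. {\em Renormalization and 3-Manifolds Which Fiber
Over the Circle}. Annals of Math. Studies 142, Princeton, 1996.

\bibitem[Re]{Re} H.~M. Reimann. Invariant extension of quasiconformal
deformations. {\em Ann. Acad. Sci. Fenn.} {\bf 10}(1985), 477--492.

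\bibitem[Su]{Su} D.~Sullivan. On the ergodic theory at infinity of an arbitrary
discrete group of hyperbolic motions. In {\em Riemann Surfaces and Related
Topics}. Annals of Math. Studies 97, Princeton, 1981.

\end{thebibliography}

\end{document}
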